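\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{A short proof of the theorem of Li, Ma and Ning on paths and vertices of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given positive integers $n>d\geq k$, let $\phi(n,d,k)$ be the least number of vertices of degree at least $d$ that forces a path on $k+1$ vertices in a graph of order $n$. Li, Ma and Ning found all values of this function and thereby settled a conjecture of Erd\H{o}s, Faudree, Schelp and Simonovits. Their argument rests on two theorems about cycles in bipartite graphs, one due to Jackson and the other to Kostochka, Luo and Zirlin. We give a short, self-contained proof of the full result. Both cycle theorems are replaced by one elementary lemma: if a bipartite graph has parts $X$ and $Y$, and all degrees in $X$ are at least $\delta\geq\max\{1,|X|-1\}$, then at most $|Y|/\delta$ disjoint paths suffice to cover $X$.
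\end{abstract}

\section{Introduction}
How many vertices of degree at least $d$ can a graph of order $n$ have without containing $P_{k+1}$, the path on $k+1$ vertices? Erd\H{o}s, Faudree, Schelp and Simonovits \cite{EFSS89} raised this question, and Li, Ma and Ning \cite{LMN} answered it for all $n>d\geq k$. Our aim is to prove their theorem in a simpler way.

The question is a relative of the Erd\H{o}s--Gallai Theorem \cite{EG59}, by which a $P_{k+1}$-free graph of order $n$ has at most $(k-1)n/2$ edges. Counting vertices of large degree in place of edges leads to the following function.

\begin{dfn}
Let $n>d\geq k$ be positive integers. We write $\phi(n,d,k)$ for the least integer $\phi$ such that no $P_{k+1}$-free graph of order $n$ has $\phi$ or more vertices of degree at least $d$.
\end{dfn}

For $d=k$, Bazgan, Li and Wo\'zniak \cite{BLW00} showed that $n/2$ such vertices force $P_{k+1}$; another proof of this was given by Li and Ning \cite{LN}. For general $d$ the following bound was proposed.

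\begin{conj}[Erd\H{o}s, Faudree, Schelp and Simonovits \cite{EFSS89}]\label{Conj}
If $n>d\geq k\geq 1$, then $\phi(n,d,k)-\lfloor\frac{k-1}{2}\rfloor\lfloor\frac{n}{d+1}\rfloor$ is at most $1$ for odd $k$ and at most $2$ for even $k$.
\end{conj}

The exact values, which we prove again here, are as follows.

\begin{thm}[Li, Ma and Ning \cite{LMN}]\label{Thm:Main}
Let $n>d\geq k$ be positive integers. If $k\neq4$, write $n=q(d+1)+r$ with $0\leq r\leq d$. If $k=4$, write $n=2qd+r$ with $0\leq r<2d$. Then
$$\phi(n,d,k)=\begin{cases}
\frac{k-1}{2}q+1 & \text{if $k$ is odd},\\
1 & \text{if $k=2$},\\
2q+1 & \text{if $k=4$ and $r\leq d$},\\
2q+2 & \text{if $k=4$ and $r>d$},\\
\frac{k-2}{2}q+1 & \text{if $k\geq6$ is even and $r\leq d-\frac k2$},\\
\frac{k-2}{2}q+2 & \text{if $k\geq6$ is even and $r>d-\frac k2$}.
\end{cases}$$
\end{thm}

In particular, $k=4$ is the only value for which Conjecture~\ref{Conj} fails.

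The only earlier proof of Theorem~\ref{Thm:Main} known to us is the one in \cite{LMN}. It is an induction whose base case is $n\leq 2d+1$. That case uses a lemma from \cite{EFSS89}, a theorem of Jackson \cite{J81}, and an extension of a theorem of Kostochka, Luo and Zirlin \cite{KLZ}; the extension needs intermediate statements from the proof in \cite{KLZ}. The same two theorems are used in recent work of Gan, Tan and Huang \cite{GTH} on the analogous problem for cycles.

We keep the frame of \cite{LMN}. The extremal graphs, the split at $n=2d+1$, the passage to a bipartite subgraph, the deletion of sets with few high degree neighbors, and the choice and first properties of the path $P$ in Section~\ref{Sec:Proof} all come from that paper. We simplify the argument in three ways.
\begin{itemize}
\item The base case follows from a path cover lemma (Lemma~\ref{Lem:Cover}), proved by one extremal choice and one count. Neither cycle theorem is needed.
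\item In the inductive step, one rerouting of $P$ (Claim~\ref{Cl:Order}) and a short count replace Claims 4.10--4.12 of \cite{LMN} and the subsequent analysis of a $2$-cut.
\item The induction uses a superadditive function defined by the extremal graphs, and not the formula. So it involves no residues, and $k=3,4$ need no separate argument.
\end{itemize}
The only other tools are classical observations of Ore \cite{O60} and of Bondy and Chv\'atal \cite{BC76}, and we include their short proofs.

Section~\ref{Sec:Ext} describes the extremal graphs and gives the lower bound. Section~\ref{Sec:Prelim} contains the notation and the lemmas, and Section~\ref{Sec:Proof} proves the upper bound.

\section{Extremal graphs}\label{Sec:Ext}
If $k\leq2$, then any vertex of degree at least $k$ lies on a $P_{k+1}$, so $\phi(n,d,k)=1$ as claimed. From now on we fix $d\geq k\geq3$ and put $s=\lfloor\frac{k-1}{2}\rfloor$. Thus $k\in\{2s+1,2s+2\}$ and $d\geq 2s+1$. A vertex is {\it high} if its degree is at least $d$, and {\it low} otherwise. We use two graphs, denoted by $H_{d,k}$ and $H^*_{d,k}$ in \cite{LMN}.
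\begin{itemize}
\item $H$ consists of a clique of size $s$ completely joined to an independent set of size $d+1-s$. It has $d+1$ vertices, of which $s$ are high.
\item For even $k$, $H^*$ arises from $H$ by attaching $d-s$ new leaves to one low vertex. It has $2d+1-s$ vertices, of which $s+1$ are high.
\end{itemize}

\begin{dfn}\label{Def:g}
For $n\geq0$, let $g(n)$ be the largest number of high vertices in a graph of order $n$ each of whose components is an isolated vertex, a copy of $H$ or, if $k$ is even, a copy of $H^*$.
\end{dfn}

Taking disjoint unions shows that
\begin{equation}\label{eq:super}
g(a)+g(b)\leq g(a+b)\qquad\text{for all }a,b\geq0.
\end{equation}
The definition also gives
\begin{equation}\label{eq:values}
g(n)\geq\begin{cases}
s & \text{if } n\geq d+1,\\
s+1 & \text{if $k$ is even and } n\geq 2d+1-s,\\
2s & \text{if } n\geq 2d+2.
\end{cases}
\end{equation}

\begin{lemma}\label{Lem:Ext}
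Let $n>d$. Then $\phi(n,d,k)\geq g(n)+1$, and $g(n)+1$ is the value stated in Theorem~\ref{Thm:Main}.
\end{lemma}

\begin{proof}
The low vertices of $H$ are independent, so a path in $H$ has at most $2s+1$ vertices. A path in $H^*$ containing two of the new leaves has three vertices, and any other path in $H^*$ has at most $2s+2$. Hence the graphs in Definition~\ref{Def:g} are $P_{k+1}$-free, and the inequality follows.

We now compute $g(n)$, with $q$ and $r$ as in Theorem~\ref{Thm:Main}. For odd $k$, clearly $g(n)=sq$.

For $k=4$, the graph $H^*$ has $2d$ vertices, and two copies of $H$ may be traded for one copy of $H^*$ and two isolated vertices. So we may use $H$ at most once. It is then best to take $q$ copies of $H^*$, which leaves room for $H$ exactly when $r>d$. Thus $g(n)=2q+1$ if $r>d$, and $g(n)=2q$ otherwise.

For even $k\geq6$, two copies of $H^*$ may be traded for three copies of $H$ and isolated vertices, since $3(d+1)\leq2(2d+1-s)$ and $3s\geq2(s+1)$. So we may use $H^*$ at most once. Without $H^*$ the maximum is $sq$. One copy of $H^*$ and $a-1$ copies of $H$ have $a(d+1)+d-s$ vertices, of which $sa+1$ are high. This improves on $sq$ only for $a=q$, which is possible exactly when $r\geq d-s$, that is, when $r>d-\frac k2$.
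\end{proof}

\section{Preliminaries and a result on bipartite graphs}\label{Sec:Prelim}
Graphs are finite and simple, and {\it disjoint} means vertex-disjoint. For a vertex set $T$, let $N(T)$ be the set of vertices outside $T$ with a neighbor in $T$. The number of vertices of a path $P$ is $|P|$, and we allow $|P|=1$. The subpath of $P$ traversed from $x$ to $y$ is $xPy$. On an oriented path, $x^-$ and $x^+$ are the vertices just before and just after $x$, and $T^{\pm}=\{x^{\pm}:x\in T\}$.

We begin with the two classical observations.

\begin{lemma}[cf.\ Ore \cite{O60}]\label{Lem:Ore}
Let $P$ be a path in $G$ with ends $u,v$ and $|P|\geq3$. If no cycle of $G$ contains $V(P)$, then $u$ and $v$ have no common neighbor outside $P$, and
$$|V(P)\cup N(u)\cup N(v)|\geq\deg(u)+\deg(v)+1.$$
\end{lemma}

\begin{proof}
A common neighbor outside $P$ would close $P$ into a cycle. Orient $P$ from $u$ to $v$. If $uw^+$ and $vw$ were both edges for some $w\in V(P)$, then $uPw\,vPw^+u$ would be a cycle on $V(P)$. So $(N(u)\cap V(P))^-$ and $N(v)\cap V(P)$ are disjoint subsets of $V(P)\setminus\{v\}$. Hence $u$ and $v$ together have at least $\deg(u)+\deg(v)-(|P|-1)$ neighbors outside $P$.
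\end{proof}

\begin{lemma}[Bondy and Chv\'atal \cite{BC76}]\label{Lem:Closure}
Let $u,v$ be distinct nonadjacent vertices of a $P_{k+1}$-free graph $G$ of order $n$. If $\deg(u)+\deg(v)\geq n-1$, then $G+uv$ is $P_{k+1}$-free.
\end{lemma}

\begin{proof}
A copy $Q$ of $P_{k+1}$ in $G+uv$ must use $uv$. Form $G'$ from $G$ by adding a vertex $w$ adjacent to all others. Deleting $uv$ from $Q$ and joining $w$ to both ends of $Q$ gives a path in $G'$ from $u$ to $v$ with $k+2$ vertices. The degrees of $u$ and $v$ in $G'$ sum to at least $n+1=|V(G')|$, so by Lemma~\ref{Lem:Ore} some cycle of $G'$ contains these $k+2$ vertices. Deleting $w$ leaves a path in $G$ with at least $k+1$ vertices, a contradiction.
\end{proof}

The next lemma is our main tool. Its case $|Y|<2\delta$ is \cite[Lemma~3.5(i)]{LMN}, which is deduced there from Jackson's theorem. Counting the disjoint outside neighborhoods of successors is a familiar device for longest cycles; see \cite{J81,KLZ}. Here we apply it to a suitably ordered family of paths. For path covers under a different, Hall-type condition, see \cite{LV}.

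\begin{lemma}\label{Lem:Cover}
Let $G$ be a bipartite graph with parts $X$ and $Y$ in which every vertex of $X$ has degree at least $\delta\geq1$. If $1\leq|X|\leq\delta+1$, then $X$ can be covered by at most $|Y|/\delta$ disjoint paths whose ends lie in $X$.
\end{lemma}

\begin{proof}
Cover $X$ by disjoint paths $Q_1,\dots,Q_m$ with ends in $X$ so that the sequence
$$(m,\,|Q_m|,\,|Q_{m-1}|,\,\dots,\,|Q_1|)$$
is lexicographically smallest. We show that $|Y|\geq m\delta$. Orient each $Q_i$ and let $x_i$ be its first vertex. Let $R\subseteq Y$ be the set of uncovered vertices, and put $R(x)=N(x)\cap R$. The paths contain exactly $|X|-m\leq\delta+1-m$ vertices of $Y$, so
\begin{equation}\label{eq:free}
|R(x)|\geq m-1\qquad\text{for all }x\in X.
\end{equation}

The vertex $x_i$ has no neighbor $y$ on a path $Q_\ell$ with $\ell>i$, since otherwise we could shorten $Q_\ell$ by moving $x_\ell Q_\ell y$ to the front of $Q_i$. So, if $L_i$ denotes the set of neighbors of $x_i$ on $Q_1\cup\dots\cup Q_{i-1}$, then
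\begin{equation}\label{eq:degree}
|Y\cap V(Q_i)|+|R(x_i)|+|L_i|\geq\delta.
\end{equation}

Choose $j$ with $|L_j|$ maximum. The set $Z=\{x_1,\dots,x_m\}\cup L_j^+$ consists of $m+|L_j|$ vertices of $X$. We claim that no two of them have a common neighbor $z\in R$. There are four kinds of pairs to exclude; below, $y$ and $w$ denote distinct vertices of $L_j$.
\begin{itemize}
\item[(a)] {\it $x_i$ and $x_\ell$.} Join $Q_i$ and $Q_\ell$ through $z$.
\item[(b)] {\it $y^+$ and $x_i$, where $i\neq j$.} Replace the edge $yy^+$ by $yx_j$. There are still $m$ paths, and $y^+$ and $x_i$ are ends of different ones. Join these two through $z$.
\item[(c)] {\it $y^+$ and $x_j$.} Remove $x_j$ and its successor, if any, from $Q_j$. Replace the edge $yy^+$ by the path $yx_jzy^+$.
\item[(d)] {\it $y^+$ and $w^+$.} Shorten $Q_j$ as in (c). Replace the edges $yy^+$ and $ww^+$ by the paths $yx_jw$ and $y^+zw^+$. If $y$ and $w$ lie on the same path, this turns it into one new path; otherwise it turns two paths into two new paths.
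\end{itemize}
In (a) and (b) the number of paths drops. In (c) and (d) either $Q_j$ disappears, or it becomes shorter while $m$ and $Q_{j+1},\dots,Q_m$ stay the same. Each outcome contradicts the choice of the cover, and the claim follows.

Thus the sets $R(x)$ with $x\in Z$ are pairwise disjoint. Using \eqref{eq:free}, the choice of $j$ and $L_1=\emptyset$, we obtain
$$|R|\geq\sum_{i=1}^m|R(x_i)|+(m-1)|L_j|\geq\sum_{i=1}^m\bigl(|R(x_i)|+|L_i|\bigr).$$
Now \eqref{eq:degree} gives $|Y|=|R|+\sum_{i=1}^m|Y\cap V(Q_i)|\geq m\delta$.
\end{proof}

Disjoint stars with $\delta$ leaves show that the bound $|Y|/\delta$ can be attained. For $\delta\geq2$ the condition $|X|\leq\delta+1$ is also sharp. Indeed, join a set $X$ of $\delta+2$ vertices completely to $\delta-1$ further vertices, and attach one leaf to each vertex of $X$. Then three paths are needed to cover $X$, although $|Y|=2\delta+1<3\delta$.

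\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}
By Lemma~\ref{Lem:Ext}, it remains to show that for every $n\geq0$,
\begin{equation}\label{eq:main}
\text{a $P_{k+1}$-free graph of order $n$ has at most $g(n)$ high vertices.}
\end{equation}
Let $G$ be a counterexample to \eqref{eq:main} with $n$ minimum. Deleting an edge between two low vertices leaves a counterexample, so we may assume that {\it every neighbor of a low vertex is high}. As in \cite{LMN}, a path whose ends are high is called a {\it high-end path}.

\begin{claim}\label{Cl:Short}
In any $P_{k+1}$-free graph, a high-end path has at most $k-2$ vertices.
\end{claim}

\begin{proof}
As $d\geq k$, a high end of a path with at most $k$ vertices has a neighbor outside that path. So a high-end path with $k-1$ or $k$ vertices can be extended, one end at a time, to a $P_{k+1}$.
\end{proof}

\begin{claim}\label{Cl:Large}
We have $n\geq2d+2$.
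\end{claim}

\begin{proof}
Suppose that $n\leq2d+1$. Since $G$ has a high vertex, $n\geq d+1$. Define $h$ and $t$ by the following table, and let $\delta=d-h+1$.
$$\begin{array}{l|c|c|c|c}
\text{case} & h & t & \delta & n-h\text{ is at most}\\ \hline
k=2s+1 & s+1 & 2 & d-s & 2d-s\\
k=2s+2,\ n\leq2d-s & s+1 & 1 & d-s & 2d-2s-1\\
k=2s+2,\ n>2d-s & s+2 & 3 & d-s-1 & 2d-s-1
\end{array}$$
In each row $2h-t=k-1$, and $d\geq k$ gives $h\leq\delta+1$ and $n-h<(t+1)\delta$.

By \eqref{eq:values}, $G$ has a set $X$ of $h$ high vertices. Each of them has at least $\delta$ neighbors in $Y=V(G)\setminus X$. Apply Lemma~\ref{Lem:Cover} to the bipartite graph formed by the edges between $X$ and $Y$. It covers $X$ by $m\leq t$ disjoint paths with ends in $X$, and these have $2h-m\geq k-1$ vertices in total. Now add the missing edges inside $X$, one at a time. By Lemma~\ref{Lem:Closure} the graph stays $P_{k+1}$-free. But in the resulting graph the $m$ paths link up into one high-end path, contrary to Claim~\ref{Cl:Short}.
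\end{proof}

\begin{claim}\label{Cl:Delete}
For every nonempty $T\subseteq V(G)$, the set $T\cup N(T)$ contains more than $g(|T|)$ high vertices. Consequently, $G$ is connected.
\end{claim}

\begin{proof}
High vertices outside $T\cup N(T)$ remain high in $G-T$, so by minimality there are at most $g(n-|T|)$ of them. The first assertion now follows from \eqref{eq:super}. If $G$ were disconnected, this assertion would make each of its components a smaller counterexample.
\end{proof}

Among the high-end paths of $G$ with the most high vertices, let $P$ be a longest one. Orient it from one end $u_1$ to the other end $u_2$. Any path can be trimmed to its first and last high vertices, so
\begin{equation}\label{eq:max}
\text{no path contains $V(P)$ together with a high vertex outside $P$.}
\end{equation}
By Claim~\ref{Cl:Short} we have $|P|\leq k-2\leq2s$, whereas by Claim~\ref{Cl:Large} and \eqref{eq:values} there are more than $2s$ high vertices. So some high vertex $x$ lies outside $P$. No cycle $C$ contains $V(P)$, since a shortest path from $x$ to $C$ (possibly trivial), continued around $C$, would violate \eqref{eq:max}. Likewise $|P|\geq3$, since otherwise a shortest path from $x$ to $P$ would extend $P$.

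For $i=1,2$, let $S_i=N(u_i)\setminus V(P)$ and $A_i=N(S_i)$. Put $S=S_1\cup S_2$ and $A=A_1\cup A_2$. Lemma~\ref{Lem:Ore} gives $S_1\cap S_2=\emptyset$ and
\begin{equation}\label{eq:S}
|S|\geq2d+1-|P|\geq2d+1-2s>d+1.
\end{equation}
Each $S_i$ is nonempty because $d>|P|$, so $u_1\in A_1\setminus A_2$ and $u_2\in A_2\setminus A_1$. By \eqref{eq:max}, all vertices of $S$ are low. Hence all vertices of $A$ are high, and by \eqref{eq:max} again they lie on $P$. Applying Claim~\ref{Cl:Delete} to $S$ and using \eqref{eq:values} and \eqref{eq:S}, we get
\begin{equation}\label{eq:A}
|A|\geq s+1.
\end{equation}
Let $B=(A_1\setminus\{u_1\})^-\cup(A_2\setminus\{u_2\})^+$.

\begin{claim}\label{Cl:B}
Every vertex of $B$ is low and has all its neighbors on $P$.
\end{claim}

\begin{proof}
By symmetry it suffices to consider $a^-$, where $a\in A_1\setminus\{u_1\}$. Let $z\in S_1$ be adjacent to $a$. The path $a^-Pu_1\,z\,aPu_2$ has vertex set $V(P)\cup\{z\}$, so its end $a^-$ is low by the choice of $P$. A neighbor of $a^-$ outside $P$ would be high, hence different from $z$, and would extend this path in violation of \eqref{eq:max}.
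\end{proof}

\begin{claim}\label{Cl:Order}
On $P$, every vertex of $A_1$ comes strictly before every vertex of $A_2$.
\end{claim}

\begin{proof}
Since $|P|\leq2s$, it follows from \eqref{eq:A} that $A$ contains two consecutive vertices $v,v^+$ of $P$. As $v$ is high, Claim~\ref{Cl:B} shows that $v^+\notin A_1$. So $v^+$ has a neighbor $z_2\in S_2$. Suppose that some $a\in A_1$ comes after $v$, and let $z_1\in S_1$ be adjacent to $a$. Then $a\notin\{v^+,u_2\}$, and
$$vPu_1\;z_1\;aPv^+\;z_2\;u_2Pa^+$$
is a path with vertex set $V(P)\cup\{z_1,z_2\}$ that starts at the high vertex $v$. Delete its last vertex if that vertex is low. Since neighbors of low vertices are high, the result is a high-end path. It contains all high vertices of $P$ and is longer than $P$, a contradiction. Thus $A_1\subseteq V(u_1Pv)$, and by symmetry $A_2\subseteq V(v^+Pu_2)$.
\end{proof}

We can now finish the proof. Claim~\ref{Cl:Order} gives $|B|=|A|-2$, and Claim~\ref{Cl:B} gives $A\cap B=\emptyset$. Hence, by \eqref{eq:A},
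$$2s\leq2|A|-2=|A\cup B|\leq|P|\leq k-2\leq2s.$$
Equality holds throughout, so $k$ is even, $|A|=s+1$, $|B|=s-1$ and $V(P)=A\cup B$. Let $T=S\cup B\cup\{u_1\}$. By \eqref{eq:S} we have $|T|=|S|+s\geq2d+1-s$, so $g(|T|)\geq s+1$ by \eqref{eq:values}. On the other hand, $T\cup N(T)\subseteq S\cup V(P)$ by Claim~\ref{Cl:B}, and the only high vertices in $S\cup V(P)$ are the $s+1$ vertices of $A$. This contradicts Claim~\ref{Cl:Delete}, and Theorem~\ref{Thm:Main} follows. \qed

\begin{thebibliography}{99}

\bibitem{BLW00} C. Bazgan, H. Li and M. Wo\'zniak, On the Loebl--Koml\'os--S\'os conjecture, {\it J. Graph Theory} {\bf 34} (2000), 269--276.

\bibitem{BC76} J. A. Bondy and V. Chv\'atal, A method in graph theory, {\it Discrete Math.} {\bf 15} (1976), 111--135.

\bibitem{EFSS89} P. Erd\H{o}s, R. J. Faudree, R. H. Schelp and M. Simonovits, An extremal result for paths, {\it Ann. New York Acad. Sci.} {\bf 576} (1989), 155--162.

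\bibitem{EG59} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, {\it Acta Math. Acad. Sci. Hungar.} {\bf 10} (1959), 337--356.

\bibitem{GTH} Z. Gan, Z. Tan and Y. Huang, An extremal question of Erd\H{o}s et al.\ on cycles, arXiv:2611.22824 (2026).

\bibitem{J81} B. Jackson, Cycles in bipartite graphs, {\it J. Combin. Theory Ser. B} {\bf 30} (1981), 332--342.

\bibitem{KLZ} A. Kostochka, R. Luo and D. Zirlin, Super-pancyclic hypergraphs and bipartite graphs, {\it J. Combin. Theory Ser. B} {\bf 145} (2020), 450--465.

\bibitem{LV} M. Lavrov and J. Vandenbussche, A Hall-type condition for path covers in bipartite graphs, arXiv:2310.05248 (2023).

\bibitem{LMN} B. Li, J. Ma and B. Ning, Extremal problems of Erd\H{o}s, Faudree, Schelp and Simonovits on paths and cycles, arXiv:2102.04367 (2021).

\bibitem{LN} B. Li and B. Ning, A strengthening of Erd\H{o}s--Gallai Theorem and proof of Woodall's conjecture, arXiv:2002.04198 (2020).

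\bibitem{O60} O. Ore, Note on Hamilton circuits, {\it Amer. Math. Monthly} {\bf 67} (1960), 55.

\end{thebibliography}

\end{document}
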